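\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Br}{\operatorname{Br}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isolating rational points]{Isolating rational points on double covers
and on coverings of primary Burniat surfaces}
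\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve of rank one over~$\Q$ and let $Y$ be a double cover of a power
of~$E$. Under a condition on the real points of~$Y$, we show that the image of each rational
point is isolated in the set that survives the Mordell--Weil sieve, with a computable radius.
No condition is imposed on the rank of the remaining part of the Albanese variety. The result
can therefore replace Chabauty's method on bielliptic curves of arbitrary rank, and on certain
coverings of primary Burniat surfaces whose three elliptic factors all have positive rank. We
deduce that almost all members of suitable linear systems have exactly a prescribed set of
rational points. For curves this gives new cases of Stoll's conjecture on finite descent. The
proof combines quadratic reciprocity with Furstenberg's theorem on multiplicative semigroups.
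\end{abstract}

\maketitle

\section{Introduction}

A proof that a list of rational points on a variety is complete usually has two parts. The
Mordell--Weil sieve shows that every rational point is congruent to a known one modulo a large
integer. A second argument must then show that the known points are \emph{isolated}: a point
that is congruent to one of them to a high enough modulus is equal to it. For curves, the second
part is traditionally supplied by Chabauty's method, which needs the Mordell--Weil rank to be
smaller than the genus.

Bauer and Stoll~\cite{BS} asked how to determine the rational points on a surface of general
type, and studied the question for primary Burniat surfaces. Descent reduces their problem to
hypersurfaces $X$ in a product $E_1 \times E_2 \times E_3$ of elliptic curves. Their methods
need one of the groups $E_j(\Q)$ to be finite, and they leave open the case in which all three
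are infinite. In that case the closure of the Mordell--Weil group is open in the group of
$p$-adic points for every~$p$, so Chabauty's argument gives nothing.

In this paper we prove an isolation theorem of a different kind, Theorem~\ref{T:main}. It
applies to a variety with a map of degree two to a power of an elliptic curve of rank one,
provided that the real points of the variety leave large enough gaps in the target. It
separates a rational point not only from the other rational points, but from all profinite
points that survive the sieve. It is thus a local form of the adelic Mordell--Lang conjecture.
Section~\ref{S:sieve} contains the statement and an account of earlier work.

In Section~\ref{S:recip} we use the real places in the reciprocity law to produce primes at
which a given fiber of the cover has no points. The theorem is proved in Section~\ref{S:proof}.
We apply it to bielliptic curves and to linear systems of double covers in
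Section~\ref{S:curves}, and to Burniat surfaces in Section~\ref{S:Burniat}. The last section
contains examples. Among them is a family of the surfaces~$X$, with pairwise non-isogenous
factors of positive rank, on which we find all rational points.

We do not solve the problem of Bauer and Stoll in full. Our isolation theorem for their
surfaces needs two of the three factors to be isogenous and of rank one, together with some
sign conditions. We also do not prove that the sieve always disposes of the classes away from
the rational points. We obtain this only for almost all members of the linear systems in
Section~\ref{S:curves}.

\section{Rational points and the Mordell--Weil sieve} \label{S:sieve}

Let $A$ be an abelian variety over~$\Q$ and let $\widehat{A(\Q)}$ be the profinite completion
of its Mordell--Weil group. Since $A(\Q_p)$ is profinite, each $\xi \in \widehat{A(\Q)}$ has an
image $\xi_p \in A(\Q_p)$. For a morphism $\pi \colon Y \to A$ with $Y$ projective, we put
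\[ \Sigma(Y) = \{\xi \in \widehat{A(\Q)} : \xi_p \in \pi(Y(\Q_p)) \text{ for all primes } p\}\,. \]
This closed set contains $\pi(Y(\Q))$. The Mordell--Weil sieve~\cite{BrSt} computes a
decreasing sequence of open and closed sets whose intersection is~$\Sigma(Y)$. The following is
a form of a question of Stoll \cite[Question~3.12]{Stoll}; see also \cite[Conjecture~C]{PV}.

\begin{Conjecture}[Adelic Mordell--Lang] \label{C:AML}
If $X$ is a closed subvariety of~$A$, then $X(\Q)$ is dense in~$\Sigma(X)$.
\end{Conjecture}

For a smooth projective curve~$C$, write $C(\BA)_\bullet^{\Br}$ for the Brauer--Manin set, with
real points taken up to connected components. It coincides with the set cut out by finite
abelian descent \cite[Corollary~7.3]{Stoll}.

\begin{Conjecture}[{\cite[Conjecture~9.1]{Stoll}}] \label{C:Stoll}
If $C$ has genus at least~$2$, then $C(\BA)_\bullet^{\Br} = C(\Q)$.
\end{Conjecture}

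Both conjectures are open; a heuristic in their favor is due to Poonen~\cite{Poonen}. Stoll
proved the second one when $C$ maps non-trivially to an abelian variety with finite
Mordell--Weil and Tate--Shafarevich groups \cite[Theorem~8.6]{Stoll}.

The established methods for isolating rational points in positive rank compare a rank with a
dimension. This is so for Chabauty's method, for quadratic Chabauty~\cite{BD}, and for the
Chabauty--Coleman bound of Caro and Pasten for surfaces~\cite{CP}. The method of Dem'janenko and
Manin \cite[\S5.2]{Serre} needs more independent maps to an elliptic curve than its rank. For a
ramified cover of an abelian variety with dense rational points, Zannier~\cite{Zannier} and
Corvaja, Demeio, Javanpeykar, Lombardo and Zannier~\cite{CDJLZ} find cosets of finite index that
avoid $\pi(Y(\Q))$. This does not describe a neighborhood of a point of $\pi(Y(\Q))$.

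Proofs of an effective form of Vojta's conjecture were announced in December 2026 by Alp\"oge
and a collaborator and by OpenAI; see the accounts in \cite{Levin} and~\cite{Mello}. They would
bound the heights of the sporadic rational points on a Burniat surface. A height bound does not
apply to the non-rational elements of~$\Sigma(Y)$, and we make no use of these results.

\begin{Definition}
We call $\pi \colon Y \to A$ a \emph{double cover} if $Y$ is projective and $\pi$ is finite
\'etale of degree~$2$ over a dense open subset of~$A$. If $A^\circ$ is the largest such subset,
the \emph{gap} of~$\pi$ is the open subset
\[ \Omega = A^\circ(\R) \setminus \pi(Y(\R)) \]
of $A(\R)$. A point $P \in A(\Q)$ satisfies \emph{condition}~(R) if, for every elliptic curve
$B \subset A$ defined over~$\Q$, the circle $P + B(\R)^0$ meets~$\Omega$.
\end{Definition}

Here $B(\R)^0$ is the identity component. If $Y$ is a smooth curve, then (R) holds as soon as
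the component of $A(\R)$ through~$P$ contains a branch point.

\begin{Theorem} \label{T:main}
Let $E$ be an elliptic curve of rank one over~$\Q$, let $A$ be isogenous to~$E^g$ over~$\Q$, and
let $\pi \colon Y \to A$ be a double cover. If $P \in A(\Q)$ satisfies~\textup{(R)}, then there
is an integer $N \ge 1$ such that
\[ \Sigma(Y) \cap \bigl(P + N \widehat{A(\Q)}\bigr) \subset \{P\}\,. \]
Such an integer can be computed.
\end{Theorem}

The starting point of the proof is Cohn's determination of the square Fibonacci
numbers~\cite{Cohn}. One chooses a modulus according to the exact power of a prime that divides
the index, and then evaluates a Jacobi symbol. Inert primes in the denominators of multiples of
a point on an elliptic curve have been used by Cornelissen and Zahidi~\cite{CZ} and by Berg and
Nakahara~\cite{BN}. In Cohn's argument one has to check that the symbol happens to be~$-1$. We
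force this value through the real places, where the signs are governed by an irrational
rotation, as in the work of Silverman and Stephens~\cite{SS}.

\section{Primes from the reciprocity law} \label{S:recip}

Let $E$ be an elliptic curve over~$\Q$, given by a short Weierstrass equation with integral
coefficients and discriminant~$\Delta$. We identify $E(\R)^0$ with~$\R/\Z$. On this component
the coordinate~$x$ is a strictly decreasing function of the distance from~$0$. All its values
there are larger than its values on the other component, if there is one.

\begin{Definition}
A \emph{datum} is a triple $(T, a, \calP)$ of the following kind. The point $T \neq O$ is a
torsion point in $E(\R)^0$, and $a$ is a negative element of $L = \Q(T) \subset \R$. The set
$\calP$ is a finite set of primes that contains the divisors of $2\Delta$ and of the order
of~$T$, and $a$ is a unit at the primes of~$L$ not above~$\calP$.

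A point $R \in E(\Q)$ \emph{blocks} the datum if there is a prime $\mathfrak p$ of~$L$, not
above~$\calP$, such that $R \equiv T \bmod \mathfrak p$ and $a$ is not a square
modulo~$\mathfrak p$.
\end{Definition}

The origin never blocks a datum, since $T$ does not reduce to~$O$ at such a prime.

\begin{Lemma} \label{L:recip}
Fix a datum, and let $R \in E(\Q) \cap E(\R)^0$ be either $O$ or a point of infinite order.
There is a non-empty open interval $I(R) \subset (0, \frac12) \subset \R/\Z$ with the following
property. Suppose that $U \in E(\Q) \cap I(R)$, that $U$, $R+U$ and $R+2U$ have infinite order,
and that
\begin{equation} \label{E:square}
  b = x(U) - x(R + U - T) \quad \text{is a square in $L_v$ for all $v$ above~$\calP$.}
\end{equation}
Then $R$ or $R + 2U$ blocks the datum.
\end{Lemma}

\begin{proof}
Consider the real embeddings $\sigma$ of~$L$ with $\sigma a < 0$ and $\sigma T \in E(\R)^0$.
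There is at least one. The points $\sigma T$ are distinct, because $T$ generates~$L$, and they
differ from~$R$. Let $0 < t_1 < \dots < t_n < 1$ represent the points $\sigma T - R$. We set
$t_{n+1} = 1$ and $I(R) = (t_1/2, t_2/2)$.

Let $U$ be as in the statement, and put $Q = R + U - T$. None of the points $U$, $Q$ and
$Q \pm U$ is~$O$, so $b \in L^\times$. We compute the Hilbert symbols $(a,b)_v$. They are
trivial at the complex places and at the places above~$\calP$.

Let $\sigma$ be a real embedding. If $\sigma T \notin E(\R)^0$, then $\sigma b > 0$. Otherwise
$\sigma b < 0$ exactly when $R + U - \sigma T$ is closer to~$0$ than $U$ is, that is, when
$\sigma T - R$ lies in the arc $(0, 2U)$. By the choice of~$I(R)$, the numbers $a$ and~$b$ are
both negative at exactly one real place.

The product formula now gives a prime $\mathfrak p$, not above~$\calP$, with
$(a,b)_{\mathfrak p} = -1$. This means that $a$ is not a square modulo~$\mathfrak p$ and that
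$v_{\mathfrak p}(b)$ is odd. Put $\mu(\cdot) = \max\{0, -v_{\mathfrak p}(x(\cdot))/2\}$. This is
an integer, and it is positive exactly on the points that reduce to~$O$. The
quasi-parallelogram law for the local height at a prime of good reduction
\cite[Theorem~VI.4.1 and Exercise~6.3]{ATAEC} reads
\[ v_{\mathfrak p}(b) = \mu(Q + U) + \mu(Q - U) - 2\mu(Q) - 2\mu(U)\,. \]
Hence one of $Q + U = R + 2U - T$ and $Q - U = R - T$ reduces to~$O$.
\end{proof}

\begin{Remark} \label{R:small}
Let $v$ lie above $p \in \calP$. If $U$ is close to~$O$ in $E(\Q_p)$, then the equation of~$E$
shows that $x(U)$ is a square of large absolute value. So if $R + U - T$ stays outside a fixed
neighborhood of~$O$ in $E(L_v)$, then \eqref{E:square} holds at~$v$ for all $U$ that are
sufficiently close to~$O$.
\end{Remark}

\section{Proof of the isolation theorem} \label{S:proof}

Choose an isogeny $\varphi \colon E^g \to A$ and pull back~$\pi$ under
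$Q \mapsto P + \varphi(Q)$. The origin satisfies~(R) for the new cover, and $\varphi(E(\Q)^g)$
has finite, computable index in~$A(\Q)$. We may therefore assume that $A = E^g$ and $P = O$.

For $u \in \Z^g$ and a point $Q$ of~$E$ we write $uQ = (u_1 Q, \dots, u_g Q)$. The same notation
is used for $u \in \Zh^g$ and $Q \in E(\Q)$, and for $u \in \Z_\ell^g$ and $Q$ of $\ell$-power
order. Condition~(R) says that $\Omega$ meets every one-dimensional subtorus of
$A(\R)^0 = (\R/\Z)^g$. It suffices to find a point $G \in E(\Q)$ of infinite order and an
integer $N_0 \ge 1$ such that
\begin{equation} \label{E:goal}
  \nu \in N_0 \Zh^g \quad\text{and}\quad \nu G \in \Sigma(Y) \quad\Longrightarrow\quad \nu = 0\,.
\end{equation}
We write $\nu_\ell \in \Z_\ell^g$ for the $\ell$-adic component of~$\nu$.

\subsection{Torsion points in the gap}

\begin{Lemma} \label{L:gap} \strut
\begin{enumerate}[\upshape(1)]
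\item All but finitely many primes~$\ell$ have the following property. For every non-zero
      $u \in \F_\ell^g$ there is a point $T \in E(\R)^0$ of order~$\ell$ with $uT \in \Omega$.
\item Let $\ell$ be any prime and let $u \in \Z_\ell^g$ be non-zero. For all large~$j$ there is
      a point $T \in E(\R)^0$ of order~$\ell^j$ with $uT \in \Omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the distribution of~$uT$ on $(\R/\Z)^g$, where $T$ is chosen uniformly among the points
of exact order~$\ell^j$. Its Fourier coefficient at $h \in \Z^g$ is~$1$ if
$\ell^j \mid h \cdot u$. It is $-1/(\ell-1)$ if $h \cdot u$ has valuation $j-1$, and it is~$0$
otherwise.

In case~(2), these coefficients converge for $j \to \infty$ to the indicator function of
$\Lambda = \{h : h \cdot u = 0\}$. In case~(1), suppose that there are counterexamples
$(\ell, u)$ with $\ell \to \infty$. After passing to a subsequence, we may assume that for
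each~$h$ the congruence $h \cdot u \equiv 0 \bmod \ell$ is either eventually true or eventually
false. Let $\Lambda$ be the set of those~$h$ for which it is eventually true. Again the
coefficients converge to the indicator function of~$\Lambda$.

In both cases $\Lambda$ is a saturated proper subgroup of~$\Z^g$. So the distributions converge
to the Haar measure of a subtorus of positive dimension. The open set~$\Omega$ meets this
subtorus by~(R), and thus has positive measure in the limit. It therefore contains one of the
points~$uT$ from some stage on. This proves~(2) and gives a contradiction in case~(1).
\end{proof}

Suppose that $T \in E(\R)^0$ has order $q > 1$ and that $uT \in \Omega$. The fiber of~$\pi$
over~$uT$ is then given by $z^2 = a$ with a negative element~$a$ of $L = \Q(T)$. We spread out
$\pi$ to a morphism of projective schemes over an open part of $\operatorname{Spec} \Z$. Outside
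a finite set of primes~$\calP$, the fiber over the reduction of~$uT$ is still given by
$z^2 = a$. After enlarging~$\calP$, we obtain a datum $(T, a, \calP)$, which we call the datum
of~$(u,T)$.

\begin{Lemma} \label{L:kill}
Let $G \in E(\Q)$ and $m \ge 1$, and suppose that $mG$ blocks the datum of~$(u,T)$. If
$\nu \in m\Zh^g$ and $\nu/m \equiv u \bmod q$, then $\nu G \notin \Sigma(Y)$.
\end{Lemma}

\begin{proof}
Let $\mathfrak p \mid p$ be a prime as in the definition of blocking. Modulo~$\mathfrak p$ we
have $\nu G = (\nu/m)(mG) \equiv uT$. A point of $Y(\Q_p)$ above $(\nu G)_p$ would reduce to a
solution of $z^2 = a$ in the residue field of~$\mathfrak p$, and there is none.
\end{proof}

\subsection{Two components of $\nu$ vanish} \label{SS:two}

Fix two distinct primes $\ell_1$, $\ell_2$ with the property in Lemma~\ref{L:gap}(1), and put
$\lambda = \ell_1 \ell_2$. For $i = 1, 2$ and each non-zero $u \in \F_{\ell_i}^g$, choose a
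point~$T$ as in that lemma. Let $I_{i,u}$ be the interval $I(O)$ that Lemma~\ref{L:recip}
attaches to the datum of~$(u,T)$.

Choose a point $G_0 \in E(\Q) \cap E(\R)^0$ of infinite order that lies in a sufficiently small
open subgroup of~$E(\Q_p)$, for each of the finitely many primes~$p$ occurring in these data. We
put $G = 2G_0$ and let $\theta \in \R \setminus \Q$ represent~$G_0$. Lemma~\ref{L:recip} and
Remark~\ref{R:small}, with $R = O$ and $U = mG_0$, show that
\begin{equation} \label{E:block}
  m\theta \in I_{i,u} \bmod 1 \quad\Longrightarrow\quad
  \text{$mG$ blocks the corresponding datum.}
\end{equation}

Let $\delta \le \frac12$ be the smallest length of these intervals. Choose an integer
$H \ge \lambda/\delta$. Then choose an integer $Z \ge \max\{4H^2, 2H\lambda^2/\delta\}$ such
that $\theta$ has distance at least~$2/Z$ from every fraction with denominator at most~$H^2$.
Let $N_0$ be the least common multiple of the positive integers up to~$Z$ that are prime
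to~$\lambda$. All these choices can be made effectively.

\begin{Proposition} \label{P:two}
If $\nu \in N_0 \Zh^g$ and $\nu G \in \Sigma(Y)$, then $\nu_{\ell_1} = 0$ and
$\nu_{\ell_2} = 0$.
\end{Proposition}

\begin{proof}
Let $k_i \le \infty$ be the smallest valuation of a coordinate of~$\nu_{\ell_i}$. Suppose that
one of them, say~$k_1$, is finite. By Dirichlet's theorem we can write
\[ \ell_1^{k_1} \theta = \frac{b}{d} + \eta \qquad\text{with}\quad
   b \in \Z, \quad 1 \le d \le H, \quad 0 < d|\eta| < \frac{1}{H}\,. \]
In particular $d\lambda|\eta| < \delta$. Let $j \le k_2$ be the largest integer such that
$w = \ell_2^j$ satisfies $d \lambda w |\eta| < \delta$.

We claim that $w|\eta| < 2/Z$. Let $u \neq 0$ be the residue of $\nu/(\ell_1^{k_1} w)$
modulo~$\ell_1$, and consider the integers
\[ m = \ell_1^{k_1} w z \qquad\text{with}\quad 1 \le z \le Z, \quad z \equiv 1 \bmod d\lambda\,. \]
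The three factors of~$m$ are pairwise coprime and divide~$\nu$. Hence $m$ divides~$\nu$, and
$\nu/m \equiv u \bmod \ell_1$. Moreover
\[ m\theta \equiv \frac{wb}{d} + z w \eta \pmod 1\,. \]
The right hand side moves in steps of size $d\lambda w|\eta| < \delta$ through a total distance
of at least $(Z - d\lambda) w|\eta|$. If the claim were false, this distance would exceed
$2 - \delta > 1$, and some $m\theta$ would lie in~$I_{1,u}$. This is impossible by
\eqref{E:block} and Lemma~\ref{L:kill}.

If $j < k_2$, then the maximality of~$j$ gives $w|\eta| \ge \delta/(H\lambda^2) \ge 2/Z$,
contrary to the claim. So $k_2 = j$ is finite. With $K = \ell_1^{k_1} \ell_2^{k_2}$, the claim
says that
\[ |\theta - r_1| < \frac{2}{ZK}\,, \qquad\text{where}\quad r_1 = \frac{b}{d\,\ell_1^{k_1}}\,. \]
Since $k_2$ is finite, we can exchange the roles of the two primes. This gives a fraction
$r_2 = b'/(d' \ell_2^{k_2})$ with $1 \le d' \le H$ that satisfies the same inequality. Then
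\[ |r_1 - r_2| < \frac{4}{ZK} \le \frac{1}{dd'K}\,, \]
which forces $r_1 = r_2$. So $dd' r_1$ lies in $\Z[1/\ell_1] \cap \Z[1/\ell_2] = \Z$. Thus
$r_1$ has denominator at most~$H^2$, and this contradicts the choice of~$Z$.
\end{proof}

This already proves~\eqref{E:goal} for $\nu \in \Z^g$, which is all that is needed for the
determination of rational points.

\subsection{The other components vanish}

For the remaining primes we no longer know that $\nu$ is divisible by the integers that
Remark~\ref{R:small} would require. We use instead that $\nu$ is divisible by all powers of
$\ell_1$ and~$\ell_2$. Furstenberg's theorem \cite[Theorem~IV.1]{Furst} states that if $W$ is a
multiplicative semigroup of positive integers that is not contained in the set of powers of a
single integer, then $W\alpha$ is dense in~$\R/\Z$ for every irrational~$\alpha$.

\begin{Proposition} \label{P:rest}
If $\nu G \in \Sigma(Y)$, $\nu_{\ell_1} = 0$ and $\nu_{\ell_2} = 0$, then $\nu = 0$.
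\end{Proposition}

\begin{proof}
Suppose that $u = \nu_\ell \neq 0$ for some prime~$\ell$. By Lemma~\ref{L:gap}(2) there is a
point $T \in E(\R)^0$ of order $q = \ell^j$ with $uT \in \Omega$. We take $j$ so large that
neither $E(\Q_{\ell_1})$ nor $E(\Q_{\ell_2})$ has a point of order~$q$. Let $(T, a, \calP)$ be
the datum of~$(u,T)$.

Consider the semigroups
\[ W_n = \{\ell_1^{s \cdot n!} \ell_2^{t \cdot n!} : s, t \ge 1\}\,. \]
Their elements divide~$\nu$. For $n \to \infty$ they converge uniformly to the element
$\eps \in \Zh$ whose components are~$0$ at $\ell_1$ and~$\ell_2$ and~$1$ at all other primes.

For every $p \in \calP$ and every place $v \mid p$ of~$L$, the point $(\eps G)_p$ differs
from~$T$ in~$E(L_v)$. For $p = \ell_i$ this follows from the choice of~$j$. For the other
primes, $(\eps G)_p$ has the same pro-$p$ component as~$G$, and so it has infinite order.

For $w_0, w \in W_n$ we put
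\[ R = w_0 G \quad\text{and}\quad U = (w - w_0) G_0\,, \qquad\text{so that}\quad R + 2U = wG\,. \]
As $n \to \infty$, we have $U \to O$ and $R + U - T \to (\eps G)_p - T \neq O$ at every place
above~$\calP$, uniformly in $w_0$ and~$w$. By Remark~\ref{R:small} we can fix~$n$ so
that~\eqref{E:square} holds whenever $w \neq w_0$. We can also assume that all elements of~$W_n$
are congruent to~$1$ modulo~$q$.

Now fix $w_0 \in W_n$. Furstenberg's theorem gives $w \in W_n$ with
$(w - w_0)\theta \in I(R) \bmod 1$. By Lemma~\ref{L:recip}, one of $w_0 G$ and~$wG$ blocks the
datum. Since $\nu/w_0 \equiv \nu/w \equiv u \bmod q$, Lemma~\ref{L:kill} shows that
$\nu G \notin \Sigma(Y)$, a contradiction.
\end{proof}

Propositions \ref{P:two} and~\ref{P:rest} give~\eqref{E:goal}, and Theorem~\ref{T:main} is
proved.

\begin{Remark} \label{R:uniform}
The point~$G$ and the integer~$N_0$ were fixed in Section~\ref{SS:two}. They depend on the cover
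only through finitely many data, which come from the fibers of an integral model over
$P + A[\ell_1]$ and $P + A[\ell_2]$.
\end{Remark}

\section{Bielliptic curves and linear systems of double covers} \label{S:curves}

We first translate the theorem into the language of Conjecture~\ref{C:Stoll}. Let $C$ be a
smooth projective curve and let $\pi \colon C \to E$ have degree~$2$. Assume that the
Tate--Shafarevich group of~$E$ is finite. Then $\pi$ induces a continuous map
\begin{equation} \label{E:BM}
  C(\BA)_\bullet^{\Br} \longrightarrow \Sigma(C) \subset \widehat{E(\Q)}
\end{equation}
by \cite[Corollary~6.2]{Stoll}. A point of $C(\BA)_\bullet^{\Br}$ whose finite components lie in
a fixed finite subscheme of~$C$ is rational \cite[Theorem~8.2]{Stoll}. So the fiber
of~\eqref{E:BM} over a point of~$E(\Q)$ consists of at most two points, and these are rational.
We obtain the following.

\begin{Corollary} \label{C:curves}
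Let $E$ have rank one and finite Tate--Shafarevich group, and let $\pi \colon C \to E$ have
degree~$2$. Let $P \in C(\Q)$, and assume that the component of~$E(\R)$ through~$\pi(P)$
contains a branch point. Then $P$ is an isolated point of~$C(\BA)_\bullet^{\Br}$.
\end{Corollary}

Neither the rank nor the Tate--Shafarevich group of the Prym variety plays a role.

\begin{Remark}
The theorem also applies to the curves produced by descent on a hyperelliptic curve
$y^2 = f(x)h(x)$, where $f$ is a quartic and $h$ has even degree. These are the curves
$y_1^2 = d f(x)$, $y_2^2 = d h(x)$, which are double covers of curves of genus~$1$.
\end{Remark}

By Remark~\ref{R:uniform}, the radius of isolation can be kept fixed in a linear system. We can
then treat the other residue classes on average, which makes the heuristic of~\cite{Poonen}
rigorous in this setting. We use the following notation.

Let $E$ have rank one, let $G_1$ generate $E(\Q)$ modulo torsion, and let $e$ be the order of
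the torsion subgroup. Put $A = E^g$, and let $F \subset \Z^g G_1$ be a non-empty finite set.
Choose distinct primes $\ell_1$, $\ell_2$ not dividing~$e$, and set
\[ V = F + (A[\ell_1] \cup A[\ell_2])\,. \]
Let $\calL$ be a line bundle on~$A$. The value of a section of~$\calL^2$ at a point is well
defined up to a non-zero square. Let $f_0, h_1, \dots, h_n \in H^0(A, \calL^2)$ be such that
\begin{enumerate}[(i)]
\item $f_0$ is a non-zero square at the points of~$F$ and is negative at the real points of
      $V \setminus F$;
\item the set of common zeros of $h_1, \dots, h_n$ is~$V$.
\end{enumerate}
Such sections exist whenever $\calL$ is sufficiently ample. For $\mathbf b \in \Z^n$, let
$Y_{\mathbf b} \to A$ be the double cover $z^2 = f_0 + b_1 h_1 + \dots + b_n h_n$.

\begin{Theorem} \label{T:family}
The set of $\mathbf b \in \Z^n$ with $\Sigma(Y_{\mathbf b}) = F$ has density one. For
these~$\mathbf b$, the variety $Y_{\mathbf b}$ has exactly $2\,\#F$ rational points.
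\end{Theorem}

\begin{proof}
Let $P \in F$. By (i) and~(ii), the real points of $P + A[\ell_i]$ other than~$P$ lie in the gap
of every~$Y_{\mathbf b}$. So $P$ satisfies~(R), and the primes $\ell_1$ and~$\ell_2$ can be used
in Section~\ref{SS:two}. We spread out $\calL$ and the sections once and for all. The fibers of
the resulting models over the closure of~$V$ do not depend on~$\mathbf b$. By
Remark~\ref{R:uniform}, there is an integer~$N$ such that
\[ \Sigma(Y_{\mathbf b}) \cap (F + N\Zh^g G_1) = F \qquad\text{for all $\mathbf b$.} \]

For every large~$m$ there is a prime~$p_m$ of good reduction modulo which $G_1$ has exact
order~$m$ \cite[Proposition~10]{SilW}. These primes are distinct. After discarding finitely
many~$m$, we may assume that $p_m$ is odd and that the models are defined at~$p_m$. We may also
assume that reduction is injective on the torsion of~$A(\Q)$, and that the $h_i$ have no common
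zero modulo~$p_m$ outside the reduction of~$V$.

Let $D$ be the product of the first $s$ primes not dividing~$e$. Put $\lambda = \ell_1\ell_2$
and $M = \lambda N D$. Consider one of the $(eM)^g$ cosets of $M\Zh^g G_1$ in~$\widehat{A(\Q)}$,
and assume that it is not contained in $F + N\Zh^g G_1$. Let $\xi = \nu G_1 + t$ be an element
of this coset, with $t$ a rational torsion point. For $d \mid D$, put $m = d$ if $t \neq 0$ and
$m = \lambda N d$ if $t = 0$. All elements of the coset have the same reduction modulo~$p_m$.

We claim that $\lambda(\xi - P)$ does not reduce to zero modulo~$p_m$ for any $P \in F$. If
$t \neq 0$, this holds because $d\lambda(\xi - P)$ has the same reduction as $d\lambda t$, and
$d\lambda$ is prime to~$e$. If $t = 0$, then $\xi - P = \nu' G_1$ with $\nu' \notin N\Zh^g$, so
$m$ does not divide~$\lambda\nu'$.

The reduction of~$\xi$ therefore lies outside that of~$V$. So the value of
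$f_0 + \sum b_i h_i$ at this point is uniformly distributed in~$\F_{p_m}$ when $\mathbf b$
varies modulo~$p_m$. With probability at least~$1/3$ it is a non-square, and then the coset
misses~$\Sigma(Y_{\mathbf b})$. These events are independent for the $2^s - O(1)$ available
primes. Hence the set of~$\mathbf b$ with $\Sigma(Y_{\mathbf b}) \neq F$ has upper density at
most
\[ (eM)^g \, (2/3)^{2^s - O(1)}\,. \]
Since $\log M = O(s \log s)$, this tends to zero for $s \to \infty$.
\end{proof}

If $\calL$ is ample, then the smooth~$Y_{\mathbf b}$ are varieties of general type of
dimension~$g$. For $g = 1$, the discussion of~\eqref{E:BM} gives the following.

\begin{Corollary} \label{C:family}
Assume that $g = 1$ and that the Tate--Shafarevich group of~$E$ is finite. Then
Conjecture~\ref{C:Stoll} holds for the smooth curves~$Y_{\mathbf b}$, for all $\mathbf b$
outside a set of density zero.
\end{Corollary}

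\begin{Remark}
According to the preprint~\cite{OAI} on the $p$-adic section conjecture, Grothendieck's section
conjecture holds for a curve of genus at least~$2$ over a number field whenever its finite
descent set consists of its rational points. Granting this, it holds for the curves in
Corollary~\ref{C:family}.
\end{Remark}

\section{Rational points on primary Burniat surfaces} \label{S:Burniat}

We follow the set-up of \cite[Sections 7 and~8]{BS}. Consider three curves of genus~$1$,
\[ E_j \colon y_j^2 = f_j(x_j) = r_j x_j^4 + s_j x_j^2 + t_j\,, \qquad
   r_j t_j (s_j^2 - 4 r_j t_j) \neq 0\,, \]
over~$\Q$, and the surface
\[ X \colon x_1 x_2 x_3 = c \qquad\text{in}\quad E_1 \times E_2 \times E_3\,, \]
where $c \in \Q^\times$. When $X$ is smooth, a group isomorphic to $(\Z/2\Z)^3$ acts freely
on it, and the quotient is a primary Burniat surface. Every rational point of the quotient lifts
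to one of finitely many twists of~$X$, and these twists have the same shape as~$X$. We deal with
one of them at a time. We may assume that each~$E_j$ has a rational point, which we take as its
origin.

The projection $\pi \colon X \to E_1 \times E_2$ is a double cover. Away from the eight points
where $x_1 x_2$ is indeterminate, it is the pull-back of $x_3 \colon E_3 \to \BP^1$ under the
function $c/(x_1 x_2)$. The fiber over each of these eight points is a copy of~$E_3$. In the
following statement, $\Sigma(X)$ refers to the inclusion of~$X$ in $E_1 \times E_2 \times E_3$.

\begin{Theorem} \label{T:Burniat}
Assume that
\begin{enumerate}[\upshape(a)]
\item $E_1$ and $E_2$ are isogenous over~$\Q$ and have rank one;
\item $f_1$ and $f_2$ are positive on~$\R$;
\item $r_3$, $t_3$ and $f_3\bigl(c \sqrt[4]{r_1 r_2/(t_1 t_2)}\bigr)$ are negative.
\end{enumerate}
Then the following hold, whatever the rank of~$E_3$.
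\begin{enumerate}[\upshape(1)]
\item Every rational point of $E_1 \times E_2$ satisfies~\textup{(R)} for~$\pi$.
\item The closure of $X(\Q)$ is open in~$\Sigma(X)$.
\item Given generators of the groups $E_j(\Q)$, there is a procedure that terminates if and only
      if Conjecture~\ref{C:AML} holds for~$X$. When it terminates, it determines~$X(\Q)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $j \in \{1,2\}$ and $\rho_j = \sqrt[4]{t_j/r_j}$. By~(b), the function~$x_j$ maps each
component of~$E_j(\R)$ homeomorphically onto~$\BP^1(\R)$. We identify the component with~$\R/\Z$
by means of the invariant measure, starting at the zero of~$x_j$. This measure is preserved by
$x_j \mapsto -x_j$ and by $x_j \mapsto \rho_j^2/x_j$. So $x_j$ has its pole at~$\frac12$, and
$|x_j| = \rho_j$ at~$\pm\frac14$.

In this way each component of $(E_1 \times E_2)(\R)$ becomes~$(\R/\Z)^2$. By~(c), the gap
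contains the four points $(\pm\frac14, \pm\frac14)$. It also contains every point with a
coordinate in $\{0, \frac12\}$, apart from $(0, \frac12)$ and~$(\frac12, 0)$.

Suppose that a translate of a one-dimensional subtorus avoids the gap. It surjects onto one of
the factors, so it passes through both $(0, \frac12)$ and~$(\frac12, 0)$. A point of the circle
halfway between these two is of the form $(\pm\frac14, \pm\frac14)$, a contradiction.

(2) By Faltings' theorem~\cite{Faltings}, all but finitely many points of~$X(\Q)$ lie on
finitely many curves $P + B \subset X$, where $P$ is rational and $B$ is an elliptic curve
defined over~$\Q$. The image of $P + B(\R)^0$ under~$\pi$ avoids the gap. By~(1), the curve is
therefore contracted by~$\pi$. So $F = \pi(X(\Q))$ is finite.

By Theorem~\ref{T:main}, the set of $\xi \in \Sigma(X)$ that project into~$F$ is open and closed
in~$\Sigma(X)$. It contains~$X(\Q)$, and we show that it is the closure of~$X(\Q)$. Let $\xi$
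project to $P \in F$. If $\pi^{-1}(P)$ is finite, then $\xi$ is rational by
\cite[Theorems 3.10 and~3.11]{Stoll}. Otherwise $\{P\} \times E_3 \subset X$, and $\xi$ lies in
the closure of $\{P\} \times E_3(\Q)$.

(3) Search for rational points on~$X$. For the image~$P$ of each point found, compute an
integer~$N_P$ as in Theorem~\ref{T:main}. At the same time, run the Mordell--Weil sieve for~$X$
with more and more prime powers. Stop when each surviving class projects into the class of
some~$P$ modulo~$N_P$.

If this happens, then all of~$\Sigma(X)$ lies above the points~$P$ that have been found. This
determines~$X(\Q)$, and the proof of~(2) shows that Conjecture~\ref{C:AML} holds. Conversely,
assume the conjecture. Then $\Sigma(X)$ lies above the finite set~$F$, all of whose points are
found eventually. The procedure then stops by compactness.
\end{proof}

\begin{Remark}
When exactly one of the groups $E_j(\Q)$ is finite, the method of~\cite{BS} leads to curves of
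genus~$5$ of the form $u^2 = f(x)$, $v^2 = h(x)$, with quartics $f$ and~$h$.
Theorem~\ref{T:main} applies to a rational point of such a curve if $u^2 = f(x)$ has rank one
and $h$ changes sign on the real component containing the image of the point. The other factors
of the Jacobian are then irrelevant.
\end{Remark}

\section{Examples} \label{S:examples}

We begin with an instance of Theorem~\ref{T:family}. The curve $E \colon y^2 + y = x^3 - x$ of
conductor~$37$ has $E(\Q) \cong \Z$ and analytic rank one~\cite{Cremona}. Its Tate--Shafarevich
group is therefore finite by Kolyvagin's theorem. Its second and third division polynomials are
\[ \psi_2 = 2y + 1 \qquad\text{and}\qquad \psi_3 = 3x^4 - 6x^2 + 3x - 1\,. \]
We take $F = \{O\}$, $\{\ell_1, \ell_2\} = \{2, 3\}$ and $\calL = \mathcal O(7 \cdot O)$, with
\[ f_0 = 3\psi_2^2\psi_3 - 1\,, \qquad h_1 = x\psi_2\psi_3\,, \qquad h_2 = \psi_2\psi_3\,. \]
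The leading term of~$f_0$ is~$36x^7$, so $f_0$ is a square at~$O$. The three sections have no
common zero, so the general member of the family is smooth.

\begin{Proposition}
For a set of pairs $(b_1, b_2) \in \Z^2$ of density one, the curve~$C$ of genus~$8$ given by
\[ y^2 + y = x^3 - x\,, \qquad z^2 = \psi_2 \psi_3 \, (3\psi_2 + b_1 x + b_2) - 1 \]
has only the two rational points at infinity, and $C(\BA)_\bullet^{\Br} = C(\Q)$.
\end{Proposition}

Next, consider the surface~$X$ with
\[ f_1 = f_2 = 2x^4 + x^2 + 1\,, \qquad f_3 = -2x^4 + 4x^2 - 1\,, \qquad c = 1\,. \]
The curve $E_1 = E_2$ has rank one \cite[Section~9]{BS}, and $f_3(\sqrt 2) = -1$. So
Theorem~\ref{T:Burniat} applies. The Jacobian $y^2 = x^3 + 4x^2 + 2x$ of~$E_3$ has the point
$(-2, 2)$, whose double has $x$-coordinate~$1/4$. Hence all three factors have positive rank.
The theorem shows that the rational points with $x_1 = x_2 = x_3 = 1$ are isolated
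in~$\Sigma(X)$. We have not run the sieve on this surface.

Finally, suppose that no two of the~$E_j$ are isogenous. Theorem~\ref{T:main} is then not
available for~$\pi$. But when $t_2 = t_3$, all components of the fibers of $X \to E_1$ over the
poles of~$x_1$ are defined by the same square root. One can then try Cohn's original argument
with these fibers, much as in~\cite{BN}. Here is a case in which it succeeds.

\begin{Proposition} \label{P:example}
Let $r_2, s_2, r_3, s_3$ and $c \neq 0$ be integers, and let $X$ be given by
\[ y_1^2 = 1 - 2x_1^4\,, \qquad y_j^2 = r_j x_j^4 + s_j x_j^2 + 5 \quad (j = 2, 3)\,, \qquad
   x_1 x_2 x_3 = c\,. \]
Then $X(\Q)$ consists of the rational points of $E_1 \times E_2 \times E_3$ at which $x_1 = 0$
and at least one of $x_2$ and~$x_3$ is infinite.
\end{Proposition}

\begin{proof}
With origin $(0,1)$, the curve~$E_1$ is isomorphic to $y^2 = x^3 + 8x$, and $x_1 = 2x/y$. Its
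group of rational points is generated by the point $(0,-1)$ of order~$2$ and a point~$G$ with
$x_1(G) = 2/3$, see~\cite{Cremona}. The two poles of~$x_1$ are the other points of order~$2$.

Let $Q = (a/b, h/b^2)$ be a rational point, with $a$ and~$b$ coprime and $b$ odd. Then
\[ x_1(2Q) = \frac{2abh}{b^4 + 2a^4}\,. \]
This fraction is in lowest terms, because $h^2 = b^4 - 2a^4$. If $5 \nmid ab$, then
$h^2 \equiv 4$ and $b^4 + 2a^4 \equiv 3$ modulo~$5$. By induction, the denominator of
$x_1(2^k G)$ is odd and congruent to~$3$ modulo~$5$ for all $k \ge 0$. So it has an odd prime
factor~$p_k$ modulo which $5$ is not a square.

Let $Q \in E_1(\Q)$ have $x_1(Q) \neq 0$. Up to adding $(0,-1)$, it is an odd multiple of
some~$2^k G$. The point~$2^k G$ reduces to a pole of~$x_1$ modulo~$p_k$, and therefore so
does~$Q$. At a point of $X(\Q)$ above~$Q$, one of $x_2$ and~$x_3$ would then reduce to zero,
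since $c$ is an integer. This would make $5$ a square modulo~$p_k$. Hence $x_1 = 0$ on~$X(\Q)$,
and the equation of~$X$ gives the rest.
\end{proof}

For instance, take $r_j = 1$ and $s_j = k_j^2 - 6$ with integers $k_j \ge 3$. The Jacobian
$y^2 = x(x^2 + s_j x + 5)$ of~$E_j$ has the point $(1, k_j)$, whose double has
$x$-coordinate~$4/k_j^2$. So all three factors have positive rank. For $(k_2, k_3) = (3, 4)$
their sets of bad primes are $\{2\}$, $\{2, 5, 11\}$ and~$\{2, 5\}$, so they are pairwise
non-isogenous. For every integer $c \neq 0$, the set~$X(\Q)$ is then infinite and lies on eight
elliptic curves.

\end{document}
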